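# High-amplitude asymptotics of the Gaussian channel with peak and average power constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scalar Gaussian channel with peak amplitude $A$ and average power $P$. Smith showed in 1971 that its optimal input has finitely many mass points. For fixed $P$ and large $A$, their number was known only to lie between a constant and $O(A^2)$, and the exponent of the capacity loss caused by the peak constraint was unknown. We determine the number of mass points up to a bounded additive error and the capacity loss up to a bounded factor. This also gives the sharp constant in the peak-to-average power ratio of good codes. We then find the asymptotic number and point density of the mass points uniformly in $P$. A semicircle law holds for $P\ll A^{4/3}$, and a transition to the recently proved $A^{4/3}$ law occurs at $P\asymp A^{4/3}$. The proofs compare the optimal input with constellations obtained by companding.

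## 1 Introduction

Under an average power constraint $P$, the channel $Y=X+Z$ with standard normal noise has capacity $\frac12\log(1+P)$ and a Gaussian optimal input. Smith [15] proved that adding a peak constraint $|X|\le A$ makes the optimal input discrete. Two questions follow: how much capacity is lost, and how many mass points does the optimal input have?

Polyanskiy and Wu [14] bounded the loss between two functions of the form $e^{-cA^2}$, with different constants $c$. They also showed that codes approaching capacity quickly must have a peak-to-average power ratio logarithmic in the blocklength. For the number of mass points, Dytso, Yagli, Poor and Shamai [4] gave an upper bound $O(A^2)$ and a lower bound that stays bounded when $P$ is fixed.

More is known without the power constraint. There, growth of order $A^{4/3}$ was observed numerically in [12] and derived heuristically by Abbott and Machta [1]. Superlinear lower bounds appear in [17, 7], and the exact asymptotics were recently established in [6, 19]. We know of no corresponding result with an active power constraint.

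In this paper we answer both questions for the channel with both constraints. We share the point density viewpoint with the approach of Kreitmeier and Linder [11] to quantization under a Rényi entropy constraint. They evaluate companding quantizers in terms of their point density, select the best density, and prove a matching converse. We treat an input constellation as a quantized Gaussian source and likewise describe it by its point density. The errors here are exponentially small, so they require finer estimates than Bennett's integral. We also use the companders as barriers that confine the mass points of the exact optimizer.

Several tools come from earlier work. Gauss–Hermite constellations and the Hermite expansion of the $\chi^2$-divergence were used by Wu and Verdú [18], and rescaled Gauss–Hermite rules by Karvonen, Oates and Girolami [10]. Zero counting was applied to this channel in [4], and slowly modulated combs underlie the heuristic in [1]. Our comparison principle is a nonlinear version of the Markov–Krein theory of quadrature [9], combined with the sliding argument familiar from elliptic equations.

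Section 2 fixes notation and Section 3 states the results. Section 4 analyzes companding constellations. Sections 5 and 6 establish properties of optimal inputs and the comparison principle. The main results are proved in Section 7, and Section 8 lists what remains open. The longer technical proofs are in the appendices.

## 2 Preliminaries and notation

Logarithms are natural, $\lambda$ is Lebesgue measure, $\gamma_v$ is the centered normal density of variance $v$, and $\varphi=\gamma_1$. If $X$ has law $\mu$, put $I(\mu)=I(X;X+Z)$. Define
$$C(A,P)=\max\{I(\mu):|X|\le A,\ EX^2\le P\},\qquad \Delta(A,P)=\tfrac12\log(1+P)-C(A,P).$$

By [15], the maximizer $\mu^*$ is unique and symmetric, with finitely many atoms $x_1<\dots<x_K$. Moreover, there is a multiplier $\nu\ge0$ with $\nu(EX^2-P)=0$ and the following property. The relative entropy of $\varphi(\cdot-x)$ with respect to $\varphi*\mu^*$ is at most $C(A,P)+\nu(x^2-P)$ on $[-A,A]$, with equality at the atoms. We write $K=K(A,P)$ and $N(x)=\#\{j:x_j\le x\}$.

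For $v>0$ define positive numbers $\rho,\eta,\sigma$ by
$$\rho=\frac v{1+v},\qquad \cosh\eta=1+\frac1v,\qquad \sigma^2=v\tanh\eta=\frac{v\sqrt{1+2v}}{1+v}.\tag{2.1}$$
For a law $\mu$ let $L=(\varphi*\mu)/\gamma_{1+v}$ and
$$D(\mu)=\int L\log L\;\gamma_{1+v},\qquad \chi^2(\mu)=\int(L-1)^2\gamma_{1+v},\qquad U=\varphi*\log L-D(\mu).$$
Then $D\le\chi^2\le2(\max L)D$, and
$$D(\mu)=\tfrac12\log(1+v)-I(\mu)+\frac{EX^2-v}{2(1+v)}.\tag{2.2}$$

Let $d(A,v)$ be the minimum of $D$ over laws on $[-A,A]$, and $d_m(v)$ its minimum over laws with at most $m$ atoms. Both are attained, since $D$ is lower semicontinuous and has tight sublevel sets. By (2.2), a minimizer for $d(A,v)$ is Smith's input for its own power. Its first order conditions say that $U\ge0$ on $[-A,A]$, with equality at the atoms. Conditioning $\gamma_v$ on $[-A,A]$ and using data processing gives
$$d(A,v)\le Ce^{-A^2/2v}\qquad(A^2\ge v).\tag{2.3}$$

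Throughout, $P_0>0$ is fixed and $P,v\ge P_0$. We write $x\lesssim y$ if $x\le C(1+v)^Cy$ with $C$ depending only on $P_0$. We write $x\asymp y$ if the ratio lies between two positive constants. Thus $\eta\asymp v^{-1/2}$ and $\sigma^2\asymp v^{1/2}$. When $P$ is fixed, all constants may depend on $P$. The next lemma is proved in Appendix A.

**Lemma 2.1.** *We have $\nu=1/(2(1+v^*))$ for some $v^*\in[P,\infty]$. If $v^*<\infty$, then $\mu^*$ attains $d(A,v^*)$ and*
$$d(A,P)\le\Delta(A,P)\le d(A,v^*).$$
*If $A^2/P\to\infty$, then $v^*/P=1+O(e^{-A^2/16P})$.*

For a nonzero positive measure $\beta$ define
$$T\beta=\gamma_{\rho^2}*\log(\gamma_\rho*\beta).$$
The operator $T$ is monotone and commutes with translations. It satisfies $T(c\beta)=T\beta+\log c$ and, by Jensen's inequality, $T\beta\le\log(\gamma_{\rho+\rho^2}*\beta)$.

Since $\varphi(y-x)\gamma_v(x)=\gamma_{1+v}(y)\gamma_\rho(x-\rho y)$, the measure $\beta=e^{-D(\mu)}\mu/\gamma_v$ satisfies $U(x)=T\beta(\rho x)$. With $v=v^*$, the optimality conditions therefore read
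$$T\beta\ge0\ \text{ on }[-\rho A,\rho A],\qquad T\beta(\rho x_j)=0\quad(1\le j\le K).\tag{2.4}$$
If $v^*=\infty$, then (2.4) holds with $\rho=1$ and $\beta=\sqrt{2\pi e}\,e^{C(A,P)}\mu^*$.

## 3 Main results

We begin with what was known.

**Theorem 3.1** ([14, 4, 6, 19]). *Let $A\to\infty$.*

*(i) For fixed $P$ there are $c_1>c_2>0$ with $e^{-c_1A^2}\le\Delta(A,P)\le e^{-c_2A^2}$.*

*(ii) For fixed $P$, $\sqrt{1+6P/(\pi e)}\le K(A,P)\le O(A^2)$.*

*(iii) Without the power constraint, $K/A^{4/3}$ has a positive limit, and the points $x_j/A$ have limiting density $\frac23(1-|u|)^{1/3}$.*

Let $-a=-2.3381\ldots$ be the largest zero of the Airy function. Let $h_n$ be the orthonormal Hermite polynomials for the weight $\varphi$.

**Theorem 3.2.** *Fix $P>0$, define $\eta,\sigma$ by (2.1) with $v=P$, and put $t=A/(2\sigma)$. As $A\to\infty$,*
$$K(A,P)=t^2+a\,t^{2/3}+O(1),\tag{3.1}$$
$$\Delta(A,P)\asymp t\,\exp\bigl(-2\eta\,(t^2+a\,t^{2/3})\bigr).\tag{3.2}$$
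*Moreover, uniformly in $x$, $N(x)$ differs by $O(1)$ from the number of zeros of $h_K(\cdot/\sigma)$ in $(-\infty,x]$.*

For $\Lambda\ge0$ let $\kappa_\Lambda$ be the even function on $[-1,1]$, positive in the interior, with
$$2\kappa^2\kappa'+\Lambda u\kappa=\pi\quad(-1<u<0),\qquad\kappa(-1)=0.\tag{3.3}$$
It is obtained by inverting the solution of the regular equation $du/d\kappa=2\kappa^2/(\pi-\Lambda u\kappa)$, and it depends continuously on $\Lambda$. We have $\kappa_0(u)=(\frac{3\pi}2(1-|u|))^{1/3}$ and $\kappa_\Lambda\ge\kappa_0$. Integrating $(\kappa^2)'=\pi/\kappa-\Lambda u$ then gives
$$\tfrac\Lambda2(1-u^2)\le\kappa_\Lambda(u)^2\le\tfrac\Lambda2(1-u^2)+\kappa_0(u)^2.\tag{3.4}$$

**Theorem 3.3.** *Put $\Lambda=2A^{4/3}/\sigma^4$, where $\sigma$ is given by (2.1) with $v=P$. As $A\to\infty$, uniformly in $P\ge P_0$ and $u\in[-1,1]$,*
$$N(uA)=\frac{A^{4/3}}{2\pi}\left(\int_{-1}^u\kappa_\Lambda\,d\lambda+o\bigl(1+\sqrt\Lambda\bigr)\right).\tag{3.5}$$
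*In particular, $K(A,P)\sim\frac{A^{4/3}}{2\pi}\int_{-1}^1\kappa_\Lambda\,d\lambda$ uniformly in $P\ge P_0$.*

**Corollary 3.4.** *Fix $P>0$, $\epsilon\in(0,1)$, $\alpha\in[\frac12,1)$ and $B>0$, with $B$ sufficiently large if $\alpha=\frac12$. Consider codes of length $n$ with codeword energies at most $nP$, maximal error probability at most $\epsilon$, and log-cardinality at least $\frac n2\log(1+P)-Bn^\alpha$. The infimum $A_n$ of their peak amplitudes satisfies*
$$\frac{A_n^2}P\sim2(1-\alpha)\,\frac{\tanh\eta}{\eta}\,\log n,\qquad\cosh\eta=1+\frac1P.$$

**Remark 3.5.** (a) The exponent left open by Theorem 3.1(i) is
$$\lim_{A\to\infty}\frac1{A^2}\log\frac1{\Delta(A,P)}=\frac{(1+P)\operatorname{arcosh}(1+1/P)}{2P\sqrt{1+2P}}.$$

(b) For $P_0\le P=o(A^{4/3})$ the limiting point density is semicircular, and
$$K\sim\frac{(1+P)A^2}{4P\sqrt{1+2P}}.$$
So the upper bound in Theorem 3.1(ii) has the correct order.

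(c) For $P/A^{4/3}\to\infty$ we get $K\sim\frac3{4\pi}(\frac{3\pi}2)^{1/3}A^{4/3}$. The special case of an inactive power constraint is the known Theorem 3.1(iii). The constraint is active whenever $P=o(A^2)$, but it affects the leading term of $K$ only when $P=O(A^{4/3})$.

## 4 Asymptotics of companding constellations

### 4.1 Companding constellations

Let $\theta$ be an increasing compressor and $k=\theta'$. The points $b_j=\theta^{-1}(2\pi j)$ form the codebook of a companding quantizer with unnormalized point density $k/2\pi$. Weighting each point by its approximate cell length gives
$$\beta_\theta=\sum_j\frac{2\pi}{k(b_j)}\,\delta_{b_j}.\tag{4.1}$$
This measure approximates $\lambda$, so $\gamma_v\beta_\theta$ is a quantized Gaussian input. For the semicircular point density it is convenient to replace (4.1) by a Gauss–Hermite rule.

### 4.2 The semicircular point density

Put $\psi_n(x)=h_n(x/\sigma)\gamma_{\sigma^2}(x)^{1/2}$. We use the following classical facts [16, 3]. The zeros of $\psi_n$ lie in $[-2\sigma\sqrt n,2\sigma\sqrt n]$ and interlace with those of $\psi_{n+1}$. Asymptotically they follow the semicircle law on that interval. For fixed $c>0$, their spacing in $|x|\le(2-c)\sigma\sqrt n$ is of order $\sigma/\sqrt n$. The largest zero is
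$$\sigma\bigl(2\sqrt{n+1/2}-an^{-1/6}+O(n^{-5/6})\bigr).\tag{4.2}$$
The rule
$$\beta_n=\sum_{\psi_n(\xi)=0}\frac{\delta_\xi}{n\,\psi_{n-1}(\xi)^2}$$
integrates exactly the product of $\gamma_{\sigma^2}$ with any polynomial of degree less than $2n$. The next bound is proved in Appendix A.

**Lemma 4.1.** *If $\psi_n(\xi)=0$, then $|\psi_l(\xi)|\le C|l-n|^3|\psi_{n-1}(\xi)|$ for all $l\ge0$, with $C$ absolute.*

Put $c_l=\binom{2l}l4^{-l}\asymp(l+1)^{-1/2}$. Mehler's formula and the Hermite expansion of a Gaussian give
$$(1-r)\sum_lr^l\psi_l^2=\gamma_{v(1+s)}=\gamma_v\sum_l\sqrt{c_l}\,s^lh_{2l}(\cdot/\sqrt v),\qquad\frac s\rho=\frac{re^\eta-e^{-\eta}}{1-r}.\tag{4.3}$$
The map $r\mapsto s$ takes the disc $|r|\le e^{-\eta}$ onto the disc $|s|\le\rho$. This is the reason for our choice of $\sigma$.

Convolution with $\varphi$ maps $h_l(\cdot/\sqrt{1+v})$ to $\rho^{l/2}h_l(\cdot/\sqrt v)$. We use this in both of the following propositions.

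**Proposition 4.2.** *We have $d_n(v)\lesssim\sqrt n\,e^{-2\eta n}$. The same bound holds for $d(A,v)$ if the zeros of $\psi_n$ lie in $[-A,A]$.*

*Proof.* Let $m_l=\int h_l(\cdot/\sqrt v)\gamma_v\,d(\beta_n-\lambda)$, which vanishes for odd $l$. By (4.3),
$$E(s):=\sum_l\sqrt{c_l}\,m_{2l}s^l=(1-r)\sum_{l\ge n}r^l\Bigl(\int\psi_l^2\,d\beta_n-1\Bigr).$$
The last bracket is $O((1+l-n)^6)$ by Lemma 4.1. Hence $|E|\lesssim e^{-\eta n}$ and $|E'|\lesssim ne^{-\eta n}$ on $|s|=\rho$.

Put $e_l=c_lm_{2l}^2\rho^{2l}$. Hölder's inequality and Parseval's identity give
$$S:=\sum_l\rho^lm_l^2\le C\Bigl(\sum e_l\Bigr)^{3/4}\Bigl(\sum(l+1)^2e_l\Bigr)^{1/4}\lesssim\sqrt n\,e^{-2\eta n}.$$
If $S\le\frac14$, the law $\gamma_v\beta_n/(1+m_0)$ has $\chi^2=(1+m_0)^{-2}\sum_{l\ge1}\rho^lm_l^2\le4S$. Otherwise use $D(\delta_0)\le\frac12\log(1+v)\lesssim S$. ∎

For the converse, let $\mathcal H$ be the space of entire functions $f=\gamma_v\cdot(\varphi*g)$ with $g\in L^2(\gamma_{1+v})$, and let $\|f\|$ be the norm of $g$. If $f=\gamma_v\sum a_lh_l(\cdot/\sqrt v)$, the planar orthogonality of Hermite polynomials [5] gives
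$$\|f\|^2=\sum_l\rho^{-l}|a_l|^2=\frac2{\sinh\eta}\int_{\mathbb C}|f|^2e^{-2Q}\,dx\,dy,\tag{4.4}$$
where
$$Q(x+iy)=\frac{y^2}{2v(1-\rho)}-\frac{x^2}{2v(1+\rho)}.$$
Polynomial multiples of $\gamma_{\sigma^2}$ belong to $\mathcal H$, because $\gamma_{\sigma^2}/\gamma_v$ is proportional to a Gaussian density of variance $e^\eta\coth(\eta/2)>1$.

**Proposition 4.3.** *Let $n\ge2$. Suppose that $\mu$ gives no mass to the open interval between two consecutive zeros of $\psi_n$, or is supported in the closed interval between the extreme zeros. Then $\chi^2(\mu)\gtrsim\sqrt n\,e^{-2\eta n}$.*

*Proof.* By (4.3), for small real $r,r'$ the inner product of $\sum r^l\psi_l^2$ and $\sum r'^l\psi_l^2$ in $\mathcal H$ is
$$\frac{(1-ss'/\rho^2)^{-1/2}}{(1-r)(1-r')}=\bigl[(1-e^{-2\eta})(1-r)(1-r')(1-e^{2\eta}rr')\bigr]^{-1/2}.$$
Comparing coefficients,
$$\|\psi_l^2\|^2=(1-e^{-2\eta})^{-1/2}\sum_{j\le l}c_j^2c_{l-j}e^{2\eta(l-j)}\lesssim(l+1)^{-1/2}e^{2\eta l}.$$

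By (4.4), $|F|_4:=\|F^2\|^{1/2}$ is a weighted $L^4$ norm, and $\|FG\|\le|F|_4|G|_4$. Put $w_n=n^{-1/8}e^{\eta n/2}$. Then $|\psi_n|_4\lesssim w_n$, and the three-term recurrence gives $|x\psi_n|_4\lesssim\sqrt n\,w_n$. For a zero $\xi$ of $\psi_n$, the Christoffel–Darboux formula reads
$$F_\xi:=\frac{\psi_n}{x-\xi}=\frac1{\sigma\sqrt n}\sum_{l<n}\frac{\psi_l(\xi)}{\psi_{n-1}(\xi)}\psi_l.$$
So $|F_\xi|_4\lesssim w_n/\sqrt n$ by Lemma 4.1.

Let $\xi,\xi'$ be the two zeros in the hypothesis, and put $R^2=2\sigma^2(2n+1)$. Define
$$f=\pm F_\xi F_{\xi'}-\frac{1-x^2/R^2}{4R^2}\,\psi_n^2,$$
with the plus sign in the first case and the minus sign in the second. On the support of $\mu$ the first term is nonnegative, and it is at least $\psi_n^2/(4R^2)$ at support points in $[-R,R]$. Hence $f\ge0$ on the support.

Orthogonality gives $\int F_\xi F_{\xi'}=0$, and $\int x^2\psi_n^2=R^2/2$. Writing $f=\gamma_v\cdot(\varphi*g)$, we obtain
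$$\frac1{8R^2}=-\int f\le\int\frac f{\gamma_v}\,d\mu-\int f=\int g\,(L-1)\gamma_{1+v}\le\|f\|\sqrt{\chi^2(\mu)}.$$
Since $\|f\|\lesssim w_n^2/n$, the claim follows. ∎

### 4.3 Slowly varying point densities

When $\rho$ is close to $1$, a gradient in the point density shifts the phase of $T\beta_\theta$ by $2k^2k'$. The next result, proved in Appendix B, expresses this in terms of zeros.

**Proposition 4.4.** *Let $p\ge0$ be a $C^1$ function supported in $[u_0,u_1]$, and let $\tau\in(0,\frac12)$. Suppose that $A\to\infty$ and $1-\rho=O(A^{-4/3})$. For large $A$ there is a measure $\beta$ with atoms $b_1<\dots<b_J$ such that $T\beta$ has zeros $\zeta_1<\dots<\zeta_{2J}$, and the following hold uniformly.*

*(a) We have $b_1<u_0A$, $b_J>u_1A$, $b_1/A\to u_0$, $b_J/A\to u_1$ and $b_{j+1}-b_j=O(1)$. Moreover,*
$$\#\{j:b_j\le uA\}=\frac{A^{4/3}}{2\pi}\Bigl(\int_{-\infty}^up^{1/3}\,d\lambda+o(1)\Bigr).$$

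*(b) Both $\zeta_{2j-1}$ and $\zeta_{2j}$ equal $b_j+O(1)$. If $b_j/A\notin[u_0,u_1]$, then $\zeta_{2j-1}<b_j$.*

*(c) If $w=b_j/A\in[u_0,u_1]$ and $i\in\{2j-2,2j-1\}$, then*
$$\bigl|k_j(\zeta_i-b_j)+\pi-\tfrac23p'(w)\bigr|\le3\tau,\qquad\text{where }0<k_j=A^{1/3}\bigl(p(w)^{1/3}+o(1)\bigr).$$

## 5 Some properties of optimal inputs

We use the variation diminishing property of the Gaussian kernel [9] in the following form. Let $\omega$ be a signed measure of polynomial growth. Suppose that $\Pi\omega$ is nonnegative and nonzero for a real-rooted polynomial $\Pi$ of degree $m$. Then $\gamma_s*\omega$ has at most $m$ real zeros, counted with multiplicity. Indeed, $\Pi(d/dz)$ maps $\int e^{zy}\gamma_s(y)\,\omega(dy)$ to a positive function, and Rolle's theorem applies.

**Lemma 5.1.** *Let $\beta\ne\beta'$ be nonzero positive measures with finite supports. If $\beta$ has $n$ atoms, then $T\beta$ tends to $-\infty$ at $\pm\infty$ and has at most $2n$ zeros. The function $T\beta-T\beta'$ has at most as many zeros as $\beta-\beta'$ has sign changes. Near $+\infty$ it has the sign of the rightmost atom of $\beta-\beta'$. Zeros are counted with multiplicity.*

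*Proof.* The limit follows from Jensen's inequality. The function $\log(\gamma_\rho*\beta)-\log(\gamma_\rho*\beta')$ has the sign of $\gamma_\rho*(\beta-\beta')$, so the variation diminishing property can be applied twice. For $T\beta$ itself, take $\beta'=\lambda$ and a polynomial with double roots at the atoms.

Finally, if a continuous function of polynomial growth is positive near $+\infty$, then so is its Gaussian convolution. This gives the last assertion. ∎

**Lemma 5.2.** *(a) If a symmetric measure $\beta$ with atoms $x_1<\dots<x_K$ in $[-A,A]$ satisfies (2.4), then $x_K=-x_1=A$ and $T\beta<0$ outside $[-\rho A,\rho A]$.*

*(b) If $A^2/v$ is large enough, a minimizer for $d(A,v)$ satisfies*
$$\max L\le\max\Bigl\{2,\ C\sqrt{1+v}\,\exp\Bigl(\frac{(A+1)^2}{2(1+v)}-\frac{A^2}{2v}\Bigr)\Bigr\}.$$

*(c) A minimizer for $d_m(v)$ has exactly $m$ atoms. It satisfies $U\le0$, with equality exactly at the atoms, and $\chi^2\lesssim d_m(v)$.*

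*Proof.* (a) Each atom in $(-A,A)$ gives a zero of $T\beta$ of even order. Since $T\beta$ also changes sign, Lemma 5.1 shows that not all atoms are interior. So $\pm A$ are atoms, and the interior atoms account for at least $2K-4$ zeros. The number of zeros in $[\rho A,\infty)$ is odd, and by symmetry it is less than three.

(b) Let $L$ attain its maximum $M$ at $y_0$. Since $(\log L)''\ge-1$,
$$\log L(y)\ge\log M-\tfrac12(y-y_0)^2,\qquad U(y_0)\ge\log M-\tfrac12-D(\mu).\tag{5.1}$$
Suppose that $M>2$. By (2.3), $U(y_0)>0$, so $|y_0|<A$ by (a). Integrating $L\log L-L+1$ over $[y_0-1,y_0+1]$ gives $d(A,v)\ge cM\gamma_{1+v}(A+1)$. Now apply (2.3) again.

(c) Varying the weights and positions shows that $U=U'=0$ at every atom. By Lemma 5.1 these zeros are exactly double and there are no others. Thus $U<0$ elsewhere. If there were fewer than $m$ atoms, moving a little mass to a new point would decrease $D$. Finally, (5.1) gives $M\le e^{1/2+d_m(v)}\lesssim1$. ∎

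## 6 Inequalities for mass points

The following comparison principle is proved in Appendix C.

**Proposition 6.1.** *For every $n$ there is a continuous map $\Phi^n$ from $\{z_1\le\dots\le z_{2n}\}$ to $\mathbb R^n$ with these properties.*

*(a) If the $z_i$ are distinct, exactly one positive measure $\beta$ with at most $n$ atoms satisfies $T\beta(z_i)=0$ for all $i$. Its atoms are $\Phi^n_1(z)<\dots<\Phi^n_n(z)$.*

*(b) If $s\in\mathbb R$ and $z_i\le z_i'+s$ for all $i$, then $\Phi^n_j(z)\le\Phi^n_j(z')+s$ for all $j$.*

*(c) If $\beta$ has atoms $b_1<\dots<b_J$ and $T\beta$ vanishes at $z_1<\dots<z_{2n}$, then $b_j\le\Phi^n_j(z)\le b_{j+J-n}$.*

We apply it to $\mu^*$, with $v=v^*$. Let
$$z=(x_1,x_2,x_2,\dots,x_{K-1},x_{K-1},x_K),\qquad\text{so that }z_i=x_{\lfloor i/2\rfloor+1}.$$
Let $\tilde z$ be the ordered $2K$-tuple obtained from $z$ by inserting two entries equal to $0$.

**Lemma 6.2.** *We have*
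$$x_j\le\Phi^n_j(\rho z_1,\dots,\rho z_{2n})\le x_{j+K-n}\qquad(j\le n\le K-1),\tag{6.1}$$
$$\Phi^K_j(\rho\tilde z)\le x_j\qquad(j\le K/2).\tag{6.2}$$
*If $b_1<\dots<b_m$ are the atoms of a minimizer for $d_m(v)$, then*
$$b_j\le\Phi^n_j(\rho b_1,\rho b_1,\dots,\rho b_n,\rho b_n)\qquad(j\le n\le m).\tag{6.3}$$

*Proof.* Take $\beta$ from (2.4) and put $\beta^\varepsilon=e^{-\varepsilon}\beta$ for small $\varepsilon>0$. In each interval $(\rho x_j,\rho x_{j+1})$ select the first and last zeros of $T\beta^\varepsilon=T\beta-\varepsilon$. This gives a symmetric tuple $z^\varepsilon$ of $2K-2$ distinct zeros, which tends to $\rho z$ as $\varepsilon\to0$. Proposition 6.1(c) yields (6.1). Inequality (6.3) follows in the same way from Lemma 5.2(c), on multiplying the corresponding measure by $e^\varepsilon$.

For (6.2), choose a small $y>0$ with $T\beta(y)>0$, and then $\varepsilon<T\beta(y)$. Let $\beta'$ be the measure with $K$ atoms $w_1<\dots<w_K$ determined by the zeros $z^\varepsilon$ and $\pm y$. It is symmetric by uniqueness.

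The measure $\beta^\varepsilon-\beta'$ is nonzero and symmetric, with at most $2K$ atoms. It therefore has at most $2K-2$ sign changes. By Lemma 5.1 it has exactly that many, and the zeros of $T\beta^\varepsilon-T\beta'$ are exactly the entries of $z^\varepsilon$, all simple. This function is positive at $y$ and has an odd number of zeros to the right of $y$. So it is negative near $+\infty$.

The sign pattern of $\beta^\varepsilon-\beta'$ is thus $-+\dots+-$, with $K$ negative blocks. Hence every interval $(w_j,w_{j+1})$ contains some $x_i$. For $j\le K/2$, the interval $(w_j,-w_j)$ then contains at least $K+1-2j$ of the $x_i$. By symmetry their number has the parity of $K$, so it is at least $K+2-2j$. Therefore $w_j<x_j$. Let $\varepsilon\to0$ and then $y\to0$. ∎

## 7 Proofs of main results

*Proof of Theorem 3.2.* Step 1 determines the loss and locates all but a few mass points. Steps 2 and 3 show that only boundedly many others exist.

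*Step 1.* Let $v\in\{P,v^*\}$. By Lemma 2.1, $v=P+O(e^{-cA^2})$, so the distinction does not affect the asserted formulas. Let $\mu$ attain $d=d(A,v)$. Lemma 5.2(b) gives $L\le2$ for large $A$, and hence $\chi^2(\mu)\le4d$.

Let $n$ be the largest integer for which the zeros of $\psi_n$ lie in $[-A,A]$. By (4.2),
$$n=t^2+at^{2/3}+O(1).$$
Proposition 4.2, and Proposition 4.3 applied to $\psi_{n+1}$, show that
$$d\asymp\sqrt n\,e^{-2\eta n}.\tag{7.1}$$
With Lemma 2.1 this proves (3.2).

From now on $v=v^*$ and $\mu=\mu^*$. By (7.1) and Proposition 4.3, there is $m=n-O(1)$, with $m\le n$, such that $\mu^*$ has an atom strictly between any two consecutive zeros of $\psi_m$. Call these zeros $\xi_1<\dots<\xi_m$, and select atoms $y_j\in(\xi_j,\xi_{j+1})$. All remaining assertions follow once we show that $\mu^*$ has only $O(1)$ other atoms.

*Step 2.* Put $f=\gamma_vU$. This function is nonnegative on $[-A,A]$, vanishes at every atom, and vanishes to at least second order at each $y_j$. We claim that
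$$-\int f\ge d,\qquad\|f\|^2\le Cd.\tag{7.2}$$
The first inequality holds because $\int\gamma_{1+v}\log L\le0$.

For the second, note that $\|f\|^2=\int(\log L-d)^2\gamma_{1+v}$. Let $y_*$ be the least $y\ge0$ with $L(y)\le\frac12$. For $|y|<y_*$ we have $(\log L)^2\le C(L-1)^2$, so this region contributes $O(d)$.

The function $\log(2/L)$ is nonnegative with second derivative at most $1$, so its square root is $1$-Lipschitz. Hence $L\le0.9$ on an interval of fixed length centered at $y_*$, which gives $\gamma_{1+v}(y_*)\le Cd$. In particular $y_*>0$ and $L(y_*)=\frac12$. Also $|\log L(y_*+s)|\le C(1+s^2)$. The region $|y|\ge y_*$ therefore contributes $O(\gamma_{1+v}(y_*))=O(d)$, and (7.2) follows.

*Step 3.* For $R>1$ let $E_R$ be the ellipse traced by $\zeta=\sigma\sqrt m\,(w+1/w)$, $|w|=R$. The Plancherel–Rotach asymptotics [16, 2] give, locally uniformly in $|w|>1$,
$$|\psi_m(\zeta)|^2\asymp m^{-1/2}|w|^{2m}\exp\bigl(-\tfrac m2\operatorname{Re}(w^2-w^{-2})\bigr).$$
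Let $E=E_{e^{\eta/2}}$. On $E$, both the last exponent and $Q(\zeta)$ equal $-m\sinh\eta\,\cos(2\arg w)$. Thus $|\psi_m|^2\asymp m^{-1/2}e^{\eta m}e^Q$ on $E$.

Since $Q$ is quadratic, the sub-mean value inequality bounds $|f|^2e^{-2Q}$ at any point by a constant times its integral over the unit disc about that point. So (4.4) gives
$$|f|\le C\|f\|e^Q,\qquad\int_E|f|^2e^{-2Q}\,|d\zeta|\le C\|f\|^2.$$
For $H=f/\psi_m^2$ we deduce from (7.1) and (7.2) that
$$\frac1{\operatorname{length}(E)}\int_E|H|^2\,|d\zeta|\le C\sqrt m\,e^{-2\eta m}d\le Cd^2.\tag{7.3}$$

Next we bound $H$ from below. Because $\sinh\eta>\eta$, we can fix $1<R_1<R_2<R_3<e^{\eta/2}$ and $c>0$ so that the right vertex $x_*$ of $E_{R_2}$ satisfies $Q(x_*)\le-(\eta+c)m$. Then $\int_{|x|>x_*}|f|=o(d)$. Let $S$ be the maximum of $|H|$ on $E_{R_1}\cup E_{R_3}$.

Write $H=H_0+H_1$, where $H_1$ is the sum of the principal parts at the $\xi_j$ and $H_0$ is entire. Cauchy's formula on $E_{R_3}$ gives $|H_0|\le CS$ on $[-x_*,x_*]$. Cauchy's formula on $E_{R_1}$ gives $|H_1|\le CS$ on the rest of the real line.

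The function $\psi_m^2H_1$ is $\gamma_{\sigma^2}$ times a polynomial of degree less than $2m$, and it agrees with $f$ at the $\xi_j$. Hence $\int\psi_m^2H_1=\int f\,d\beta_m\ge0$. By (7.2),
$$d\le\int(\psi_m^2H_1-f)=-\int_{|x|\le x_*}\psi_m^2H_0+\int_{|x|>x_*}(\psi_m^2H_1-f)\le CS+o(d).$$
So $S\ge cd$.

By interlacing, $r(\zeta)=\prod_{j<m}(\zeta-y_j)\big/\prod_{j\le m}(\zeta-\xi_j)$ is a convex combination of the functions $1/(\zeta-\xi_j)$. For $\zeta$ on $E$, $E_{R_1}$ or $E_{R_3}$, their values have modulus $\asymp m^{-1/2}$ and lie in a sector of opening bounded away from $\pi$. Thus $|r|\asymp m^{-1/2}$ on these ellipses.

The function $G=H/(m\,d\,r^2)$ is entire and vanishes at every atom other than the $y_j$. Its mean square on $E$ is bounded by (7.3), and $|G|\ge c$ at some point of $E_{R_1}\cup E_{R_3}$. Rescale by $\sqrt m$ and map the interior of $E$ conformally onto the unit disc. That point and the interval $[-A,A]$ stay in a fixed compact subset of the disc. Jensen's formula now shows that $G$ has $O(1)$ zeros in $[-A,A]$. ∎

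*Proof of Theorem 3.3.* It suffices to treat sequences along which $\Lambda$ converges in $[0,\infty]$. Step 1 covers an infinite limit, and Steps 2 and 3 cover a finite one. Throughout, $v=v^*$.

*Step 1.* Suppose that $\Lambda\to\infty$. Then $P=o(A^{4/3})$, and $v\sim P$ by Lemma 2.1. Put $t=A/(2\sigma)$ with $\sigma=\sigma(v)$. Then
$$t^2\asymp A^2/\sqrt v\gg1+v,\qquad\eta t^2\asymp A^2/v\gg\log(2+v).$$
By (3.4), we must show that $K\sim t^2$ and that the points $x_j/A$ follow the semicircle law.

Lemma 5.2(b) gives $\log\max L=o(\eta t^2)$. With Proposition 4.2 this yields $\chi^2(\mu^*)\le\exp(-2\eta t^2(1-o(1)))$. Fix $\varepsilon>0$. By Proposition 4.3, for large $A$ there is an atom between any two consecutive zeros of $\psi_{\lfloor(1-\varepsilon)t^2\rfloor}$. It therefore remains to prove $\limsup K/t^2\le1$.

Suppose that $K\ge(1+c)t^2$ along a subsequence, with $c>0$. For a small fixed $\varepsilon$ put
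$$n=\lceil(1+\varepsilon)K\rceil,\qquad m=\lceil(1+2\varepsilon)K\rceil,\qquad R=2\sigma\sqrt n\ge\sqrt{1+c}\,A.$$
Let $b_1<\dots<b_m$ be the atoms of a minimizer for $d_m(v)$. By Lemma 5.2(c) and Propositions 4.2 and 4.3, some $b_j$ lies between any two consecutive zeros of $\psi_n$. Denoting these zeros by $\xi_1<\dots<\xi_n$, we get
$$\xi_{K-2-(m-n)}<b_{K-1}<\xi_K.$$
If $\varepsilon$ is small enough, the semicircle law gives $A+c'R\le b_{K-1}\le(1-c')R$ for some $c'>0$.

Let $s=\max_{j\le K-1}(b_j-x_j)\ge c'R$, and let $j$ attain the maximum. Then $-A<b_j\le(1-c')R$, so $b_j/R$ stays in a compact subset of $(-1,1)$. Consequently $j>1$ and $b_j-b_{j-1}\le C\sigma/\sqrt n$.

By (6.1), Proposition 6.1(b) and (6.3),
$$x_j\ge\Phi^{K-1}_{j-1}(\rho z)\ge b_{j-1}-\rho s.$$
Hence $(1-\rho)s\le b_j-b_{j-1}$, and so $n\le C(1+v)$. This contradicts $n\ge t^2\gg1+v$.

*Step 2.* Now let $\Lambda$ denote a finite limit, and put $\kappa=\kappa_\Lambda$. Then $P\to\infty$ and $\sigma(P)^4\sim2P$. Lemma 2.1 gives
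$$(1-\rho)A^{4/3}\to\Lambda;$$
for $\Lambda=0$ only $v\ge P$ is needed. We first prove the upper bound in (3.5) for a fixed $u\in(-1,0]$.

Choose a small $\varepsilon>0$, with $\varepsilon<|u|$ if $u<0$, and then a much smaller $\varepsilon'>0$. On $[-1,u+\varepsilon]$ put $p=(1+\varepsilon)(\kappa^3+\varepsilon')$, except that for $u=0$ we continue $p$ linearly to the right of $0$. By (3.3),
$$\tfrac23p'(w)+\Lambda w\,p(w)^{1/3}\ge\pi+\varepsilon\qquad(-1\le w\le u+\varepsilon).\tag{7.4}$$
Extend $p$ to a nonnegative $C^1$ function supported in $[-1-\varepsilon,u+2\varepsilon]$ and bounded independently of $\varepsilon$. Apply Proposition 4.4 with $\tau=\varepsilon/4$. We claim that $N(uA)\le J$ for large $A$. Letting $\varepsilon\to0$ then gives the upper bound.

Suppose that $N(uA)>J$. Let $l\ge1$ be the number of $b_j$ below $-A$, and put $n=J-l\le K-1$. Define
$$s=\max_{i\le2n}(\rho z_i-\zeta_{2l+i}).$$
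Taking $i=1$ shows that $s\ge-O(1)$. Let $i$ attain the maximum and put $j=\lfloor i/2\rfloor+1\le J$. Then $z_i=x_j\le uA$ and
$$\zeta_{2l+i}=\rho x_j-s\le x_j+O(1).$$
In particular $i<2n$, so $j\le n$. The atom $b=b_{l+j}$ satisfies $-A\le b\le x_j+O(1)$.

By (6.1) and Proposition 6.1(b),(c), we have $x_j\le b+s$. Therefore
$$\zeta_{2l+i}-b\le-(1-\rho)x_j\le-(1-\rho)(b-O(1)).$$
Multiply by $k_{l+j}$ and use Proposition 4.4(c). With $w=b/A$, this gives
$$\tfrac23p'(w)+\Lambda w\,p(w)^{1/3}\le\pi+3\tau+o(1),$$
contradicting (7.4).

*Step 3.* By Step 2 and symmetry, $K=O(A^{4/3})$. Fix $u\in(-1,0)$, and choose $0<\varepsilon'\ll\varepsilon$ small. Let $g$ be a $C^1$ function that vanishes near $0$ and satisfies $0\le g'\le1$ and $g(y)\ge y-\varepsilon'$. On $[-1,u-\varepsilon]$ put $p=(1-\varepsilon)g(\kappa^3)$. By (3.3),
$$\tfrac23p'(w)+\Lambda w\,p(w)^{1/3}\le\pi-\varepsilon\qquad(-1\le w\le u-\varepsilon).\tag{7.5}$$
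Extend $p$ to a nonnegative $C^1$ function supported in $[-1,u]$. Make it so large inside $(u-\varepsilon,u)$ that Proposition 4.4, with $\tau=\varepsilon/4$, gives $J\ge K$.

Let
$$s=\min_{i\le2K}(\rho\tilde z_i-\zeta_i).$$
Taking $i=1$ shows that $s\le o(A)$. At a minimizing index $i$ we have $\rho\tilde z_i=\zeta_i+s\le uA+o(A)<0$. Thus $\tilde z_i=x_j$ with $j=\lfloor i/2\rfloor+1\le K/2$, and $x_j\le b_j+o(A)$.

By (6.2) and Proposition 6.1(b),(c), we have $x_j\ge b_j+s$. Hence
$$\zeta_i-b_j\ge-(1-\rho)x_j\ge\max\{0,\,-(1-\rho)(b_j+o(A))\}.$$
Since $i\le2j-1$, Proposition 4.4(b) forces $w=b_j/A\in[-1,u]$. Proposition 4.4(c) and (7.5) then force $w>u-\varepsilon$. As $x_j\le uA+o(A)$,
$$N((u+\varepsilon)A)\ge j\ge\frac{A^{4/3}}{2\pi}\Bigl(\int_{-1}^{u-\varepsilon}p^{1/3}\,d\lambda-o(1)\Bigr).$$
Since $u$ and $\varepsilon$ are arbitrary, (3.5) holds at each point of $(-1,0]$. Symmetry gives the other half. Monotonicity in $u$ and continuity of the limit give uniformity on $[-1,1]$. ∎

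*Proof of Corollary 3.4.* Polyanskiy and Verdú [13] proved the following for codes with $M$ equiprobable codewords of energy at most $nP$ and maximal error probability at most $\epsilon$. The relative entropy of the output with respect to $\gamma_{1+P}^{\otimes n}$ is at most $\frac n2\log(1+P)-\log M+C_{P,\epsilon}\sqrt n$. If the peak amplitude is $A$, this relative entropy is at least $n\,d(A,P)$. Thus $d(A,P)=O(n^{\alpha-1})$, and (7.1) gives the lower bound on $A_n$.

Conversely, if $A^2$ exceeds the asserted value by a fixed factor greater than $1$, then $n\Delta(A,P)=o(n^\alpha)$. Draw the letters independently from $\mu^*$, scaled by $(1-C'/\sqrt n)^{1/2}$ with $C'$ large. The mutual information drops by $O(n^{-1/2})$, because it is concave in the signal-to-noise ratio [8].

The fourth moments are bounded because $L\le2$. The logarithm of the output density is $O(1+y^2)$, so the information density has bounded variance. Feinstein's lemma with an input constraint and Chebyshev's inequality give an admissible code with $\log M\ge nC(A,P)-O(\sqrt n)$. ∎

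## 8 Concluding remarks

We have found the order of the capacity loss and the number of mass points for every fixed $P$, and the limiting point density for all $P$ bounded away from zero. Our argument does not identify the bounded terms in (3.1) and (3.2). We expect them to oscillate with the fractional part of $t^2+at^{2/3}$. Theorem 3.3 comes without a rate of convergence, and the regime in which $P\to0$ as $A\to\infty$ is not covered.

## Appendix A

*Proof of Lemma 2.1.* Smith's conditions imply that every law $\mu$ on $[-A,A]$ satisfies
$$I(\mu)\le C(A,P)+\nu(EX^2-P).\tag{A.1}$$
Suppose that $\nu>0$, so that $\mu^*$ has power $P$. Apply (A.1) to $\mu^*$ scaled by $\sqrt s$, $s\le1$. The derivative of the mutual information at $s=1$ is half the minimum mean square error [8], hence at most $P/(2(1+P))$. So $\nu\le1/(2(1+P))$, that is, $v^*\ge P$.

By (A.1) and (2.2), $\mu^*$ attains $d(A,v^*)$. For $\mu=\mu^*$, the right side of (2.2) is smallest at $v=P$, where it equals $\Delta(A,P)$. This proves both inequalities for $\Delta$.

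Finally, let $v=\min(v^*,2P)$ and let $\mu$ be $\gamma_v$ conditioned on $[-A,A]$. Both $D(\mu)$ and $1-EX^2/v$ are nonnegative and $O(e^{-A^2/8P})$. Put $x=(v-P)/(1+v)$. Then (2.2) and (A.1) give
$$\tfrac12\log(1+v)-O(e^{-A^2/8P})\le\tfrac12\log(1+P)+\tfrac x2.$$
Hence $x^2/2\le-\log(1-x)-x=O(e^{-A^2/8P})$. For large $A^2/P$ this forces $v=v^*$ and gives the estimate. ∎

*Proof of Lemma 4.1.* We work with a zero $\xi$ of $h_n$. Put $y_i=h_{n+i}(\xi)/h_{n-1}(\xi)$, so that $y_0=0$ and $|y_{\pm1}|\le1$. For $|i|\le n/2$, the three-term recurrence gives
$$y_{i+1}-\frac\xi{\sqrt n}y_i+y_{i-1}=O\Bigl(\frac{|i|+1}n\Bigr)(|y_{i+1}|+|y_{i-1}|).$$
Since $|\xi|\le2\sqrt n$, the fundamental solution of the homogeneous recurrence is bounded by $j$ after $j$ steps. Thus $M_j=\max_{|i|\le j}|y_i|$ satisfies $M_j\le j+Cj^3M_j/n$. Hence $M_j\le2j$ for $j\le cn^{1/3}$.

For the other indices, let $y=h_ne^{-x^2/4}$ and $q=n+\frac12-\frac{x^2}4$, so that $y''+qy=0$. The even function $y^2+y'^2/q$ is nondecreasing on $[0,2\sqrt n]$ and is at least $cn^{-1/2}$ at $0$. As $q(\xi)\ge\frac12$,
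$$n\,h_{n-1}(\xi)^2e^{-\xi^2/2}=y'(\xi)^2\ge cn^{-1/2}.$$
Cramér's inequality $|h_l(x)|\le Ce^{x^2/4}$ now gives $|y_i|\le Cn^{3/4}$. This is $O(|i|^3)$ for $|i|>cn^{1/3}$. ∎

## Appendix B

*Proof of Proposition 4.4.* We construct an infinite compander, compute its image under $T$, and then give it two ends without losing any zeros.

*1. The compressor.* Put $\ell=A^{2/3}$, $\varepsilon=A^{-1/5}$ and $\omega(x)=(2\ell)^{-1}\cosh^{-2}(x/\ell)$. For a large constant $k_*$ to be chosen, define
$$F=k_*^3+\omega*\bigl(Ap(\cdot/A)\bigr),\qquad k=F^{1/3},\qquad\theta(x)=\int_0^xk.$$
Uniformly on $\mathbb R$, we have $k=A^{1/3}(p(x/A)^{1/3}+o(1))$ and $F'=p'(x/A)+o(1)$.

For $|\operatorname{Im}z|\le\ell$ we have $|\omega(z)|+\ell|\omega'(z)|\le C\omega(\operatorname{Re}z)$. Hence
$$|F'(z)|\le C\min\{1,F(\operatorname{Re}z)/\ell\},\qquad|F''(z)|\le C/\ell.$$
In the strip $|\operatorname{Im}z|\le2\max_{\mathbb R}k=O(A^{1/3})$, it follows that $k$ is holomorphic and $k(z)=k(\operatorname{Re}z)(1+o(1))$. For large $A$, in this strip,
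$$|kk'|\le C\ell^{-1/3}\le\varepsilon,\qquad|k^3k''|\le C|k|/\ell\le\varepsilon.\tag{B.1}$$
In parts 2 and 3, $A$ is large in terms of $p$ and $k_*$, and the implied constants are absolute.

*2. Gaussian smoothing.* Let $t\in[\frac12,2]$. Poisson summation in the variable $\theta$ gives
$$\gamma_t*\beta_\theta(x)=1+2\operatorname{Re}\sum_{l\ge1}\int\gamma_t(y-x)e^{il\theta(y)}\,dy.$$
Write $k=k(x)$ and move the contour to $y=x+s+itk$, $s\in\mathbb R$. There $\gamma_t(y-x)=\gamma_t(s)e^{-isk+tk^2/2}$.

By (B.1), the function $k^2$ is $2\varepsilon$-Lipschitz, so $|k(y)-k|\le C\varepsilon(1+|s|)$. Use Taylor's formula along the vertical segment from $x$, and then integrate horizontally. This gives
$$\theta(y)=\theta(x)+k(s+itk)-\tfrac16t^2F'(x)+O(\varepsilon(1+s^2)).$$
Also $\operatorname{Im}\theta(y)\ge1$, so $\sum_{l\ge2}|e^{il\theta(y)}|\le2e^{-2\operatorname{Im}\theta(y)}$. Integrating in $s$,
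$$\gamma_t*\beta_\theta=1+2e^{-tk^2/2}\bigl[\cos(\theta-\tfrac16t^2F')+O(\varepsilon+e^{-tk^2})\bigr].\tag{B.2}$$
In particular, $\beta_\theta$ has uniformly bounded mass on unit intervals.

*3. The logarithm.* Put $q=e^{-k^2/2}$, $\theta_1=\theta-\frac16F'$, $\theta_2=\theta-\frac23F'$, and
$$\beta_\infty=\bigl(1+(3-\tau^2)q^2\bigr)\beta_\theta.$$
By (B.1), $q(x+s)=q(x)e^{O(\varepsilon|s|)}$. Also $(1-\rho)k^2=o(\varepsilon)$. Let $V=\gamma_\rho*\beta_\theta-1$. Taking $t=\rho$ and $t=\rho+\rho^2$ in (B.2) gives
$$V=2q[\cos\theta_1+O(\varepsilon+q)],\qquad\gamma_{\rho^2}*V=2q^2[\cos\theta_2+O(\varepsilon+q)].$$
Expanding the logarithm to second order,
$$\log(\gamma_\rho*\beta_\infty)=V+q^2\bigl[2-\tau^2-\cos2\theta_1+O(\varepsilon+q)\bigr].$$
Since $\theta_1(x+s)=\theta_1(x)+k(x)s+O(\varepsilon(1+s^2))$, we have $\gamma_{\rho^2}*\cos2\theta_1=O(\varepsilon+q)$. Therefore
$$T\beta_\infty=q^2\bigl[2+2\cos\theta_2-\tau^2+O(\varepsilon+q)\bigr].\tag{B.3}$$
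Fix $k_*$ so that the error in the bracket is less than $\tau^2/4$ for large $A$.

*4. Periodic combs.* Let $T_1$ be $T$ with $\rho=1$. Call a pair $(h,w)$ of positive numbers *good* if $T_1(w\sum_j\delta_{jh})$ is positive at $0$ and negative at $h/2$. With $\vartheta=\varphi*\sum_j\delta_{jh}$, the difference of these two values is
$$\int_0^h\vartheta(y)\log\frac{\vartheta(y)}{\vartheta(y+h/2)}\,dy.$$
This is a relative entropy between distinct probability densities, so it is positive. For each $h$, the good weights thus form a nonempty open interval whose endpoints are continuous in $h$. The set of good pairs is therefore path connected.

By (B.3) with $p=0$, the pair given by $h_*=2\pi/k_*$ and $w_*=h_*(1+(3-\tau^2)e^{-k_*^2})$ is good. Next, $T_1(5\delta_0)(0)=\log(5/\sqrt{2\pi e})>0$. Choose $h^*$ large. By monotonicity and Jensen's inequality, any nonempty subset of the comb $(h^*,5)$ has an image under $T_1$ that is positive at its own atoms and negative at all midpoints of the comb. Fix a path of good pairs from $(h_*,w_*)$ to $(h^*,5)$.

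*5. The ends.* Let $W=[u_0A,u_1A]$. Keep the atoms of $\beta_\infty$ within distance $2A^{3/4}$ of $W$. On each side append $\lfloor\sqrt A\rfloor$ atoms whose spacings and weights follow the fixed path in equal parameter steps. Then append $\lfloor\sqrt A\rfloor$ more with parameters $(h^*,5)$. The resulting measure $\beta$ satisfies (a). Number its atoms from $1$ to $J$, and add a multiple of $2\pi$ to $\theta$ so that $\theta(b_j)=2\pi j$ for the retained atoms.

The measure $\beta$ has bounded mass on unit intervals, and mass bounded below within a fixed distance of any point of $[b_1,b_J]$. For $x$ at bounded distance from that interval it follows that
$$|\log(\gamma_\rho*\beta)(y)|\le C(1+(y-x)^2).\tag{B.4}$$
Hence $T\beta-T\beta_\infty=O(e^{-cA^{3/2}})=o(q^2)$ within distance $A^{3/4}$ of $W$. In that region (B.3) holds for $\beta$, with error less than $\tau^2/2$.

Define test points $y_j$ for $j=\frac12,1,\frac32,\dots,J+\frac12$. In the range of retained indices put $y_j=\theta_2^{-1}(2\pi j)$, noting that $\theta_2'>0$. Elsewhere use the atoms for integer $j$ and the midpoints for the other $j$. The two extreme test points lie $h^*/2$ beyond the extreme atoms.

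At distance at least $A^{3/4}/3$ from $W$, both $F-k_*^3$ and $F'$ are $o(1)$. There the two prescriptions differ by $o(1)$, so the $y_j$ are increasing. We claim that
$$(-1)^{2j}\,T\beta(y_j)>0\quad\text{for all }j,\text{ when }A\text{ is large}.\tag{B.5}$$

Within distance $A^{3/4}$ of $W$ this follows from (B.3). Consider any sequence of test points at distance at least $A^{3/4}/2$ from $W$, and translate them to the origin. Along a subsequence, the translated measures converge vaguely to a comb on the fixed path or to a nonempty part of the comb $(h^*,5)$. The origin is an atom or a midpoint, according to the type of $j$. By (B.4) and dominated convergence, $T\beta(y_j)$ tends to a nonzero value of the required sign. This proves (B.5). The same argument gives $T\beta(b_j)>0$ for the atoms in this outer region.

By (B.5) and Lemma 5.1, $T\beta$ has exactly one zero between consecutive test points. These zeros are within $O(1)$ of the corresponding atoms, and $\zeta_{2j-1}<b_j$ in the outer region.

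For the other atoms, (B.3) gives $|\theta_2(\zeta_i)-(2\pi j-\pi)|\le2\tau$ for $i\in\{2j-2,2j-1\}$. Moreover,
$$\theta_2(\zeta_i)-2\pi j=k(b_j)(\zeta_i-b_j)-\tfrac23p'(b_j/A)+o(1).$$
This proves (c) with $k_j=k(b_j)$. It also completes (b), since $p'=0$ outside $[u_0,u_1]$ and $3\tau<\pi$. ∎

## Appendix C

*Proof of Proposition 6.1.* Let $\mathcal Z=\{z_1<\dots<z_{2n}\}$. By Lemma 5.1, a solution in (a) has exactly $n$ atoms. It is unique, since the difference of two solutions has at most $2n-1$ sign changes. Let $\mathcal O\subset\mathcal Z$ be the set on which a solution exists. It is nonempty: with $n$ heavy atoms sufficiently far apart, $T\beta$ is positive at the atoms and negative at the midpoints.

*1. Local solvability.* Let $\beta=\sum w_j\delta_{b_j}$ be a solution. The derivative of $T\beta$ in a nonzero direction $(\dot w,\dot b)$ is $V=\gamma_{\rho^2}*\bigl(g/(\gamma_\rho*\beta)\bigr)$, where
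$$g(y)=\gamma_\rho(y)\sum_j(\alpha_j+\alpha_j'y)e^{s_jy},\qquad s_j=b_j/\rho,$$
and $\alpha_j'$ is a positive multiple of $\dot b_j$. The exponential polynomial is nonzero and has at most $2n-1$ zeros, so the same is true of $V$. The derivative of $(w,b)\mapsto(T\beta(z_i))_i$ is therefore invertible. Thus $\mathcal O$ is open, and the solution depends smoothly on $z$.

*2. Monotonicity.* Move only $z_i$, to the right at unit speed. Then $V(z_l)=0$ for $l\ne i$, and $V(z_i)=-(T\beta)'(z_i)$. The zeros of $T\beta$ are simple and $T\beta<0$ near $-\infty$, so $V(z_i)$ has sign $(-1)^i$. The $2n-1$ zeros of $V$ are simple, and $2n-i$ of them exceed $z_i$. Hence $V>0$ near $+\infty$.

The function $g$ must have $2n-1$ zeros, so every $\alpha_j'$ is nonzero. For $j\ne l$ put
$$\Pi(s)=(s-s_j)(s-s_l)\prod_{r\ne j,l}(s-s_r)^2.$$
Applying $\Pi(d/dy)$ to $g/\gamma_\rho$ gives $\alpha_j'\Pi'(s_j)e^{s_jy}+\alpha_l'\Pi'(s_l)e^{s_ly}$, which has a zero by Rolle's theorem. Since $\Pi'(s_j)\Pi'(s_l)<0$, all the $\alpha_j'$ have the same sign. As $V(y)/y\to\dot b_n/\rho$ when $y\to+\infty$, that sign is positive.

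Thus $\partial b_j/\partial z_i>0$. Translation invariance gives $\sum_i\partial b_j/\partial z_i=1$.

*3. Global solvability.* Follow a line segment in $\mathcal Z$ starting in $\mathcal O$. While it remains in $\mathcal O$, the atoms stay bounded by part 2. The equation $T\beta(z_1)=0$ then keeps the total mass bounded above and away from zero. At a first exit point, a subsequential limit of these measures would be a solution, contradicting openness. So $\mathcal O=\mathcal Z$.

Part 2 now gives (b) on $\mathcal Z$. In particular $\Phi^n$ is $1$-Lipschitz in the maximum norm, so it extends continuously to the closure of $\mathcal Z$.

*4. Interlacing.* Let $\beta$ be as in (c) and let $\beta'$ be the solution from (a). We may assume $\beta\ne\beta'$. Then $\beta-\beta'$ has at least $2n$ sign changes and at most $n$ negative atoms. Hence $\beta$ has an atom in each of the $n+1$ open intervals into which the atoms of $\beta'$ divide the line. This proves (c). ∎
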